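\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{que}[prop]{Question}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\Mat}{\mathrm{Mat}}
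\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\LSS}{\mathrm{LSS}}
\newcommand{\DCI}{D_{\mathrm{CI}}}
\newcommand{\Dpr}{D_{\mathrm{prime}}}
\newcommand{\DUFD}{D_{\mathrm{UFD}}}

\begin{document}

\title{The locus of dependent orthogonal frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casabella and Sammartano determined when the orthogonality relations among $n$ vectors in a $d$-dimensional quadratic space define a complete intersection or a normal domain. They also gave a sufficient condition for factoriality, and proved generic reducedness for all $d,n$.
We give a short proof of these four theorems.
The linearly dependent frames have dimension $\delta$ less than the expected dimension of all frames, for an explicit integer $\delta$.
We show that the coordinate ring is a complete intersection, a domain, or factorial exactly when $\delta\geq 0$, $\delta\geq 1$, or $\delta\geq 2$, respectively.
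The last criterion improves the bound of Casabella and Sammartano for infinitely many $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $d\geq 1$ and $n\geq 2$, a field $\kk$ with $\mathrm{char}(\kk)\neq 2$, and a non-degenerate symmetric bilinear form $\langle-,-\rangle$ on $\kk^d$.
By an {\bf orthogonal $n$-frame} we mean a matrix in $\Mat(d,n)$ with pairwise orthogonal columns.
Write $\bx_1,\ldots,\bx_n$ for the columns of a $d\times n$ matrix of variables $(x_{i,j})$, and set
$$
S=\kk[x_{i,j}],\qquad
\I(d,n)=\big(\langle \bx_j,\bx_k\rangle : j<k\big),\qquad
\R(d,n)=S/\I(d,n).
$$
Orthogonal frames are parameterized by the scheme $\X(d,n)=\Spec\,\R(d,n)$, whose {\bf expected dimension} is
$$
e=dn-\binom n2 .
$$
For the standard form, $\I(d,n)$ is the Lov\'asz-Saks-Schrijver ideal of the complete graph, and Conca and Welker asked when it is prime \cite[Question 9.5]{CW}.
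Casabella and Sammartano \cite{CS} answered this and related questions in terms of the thresholds
\begin{align*}
\DCI(n)&=\min\left(2\left\lceil\tfrac{2n+1-\sqrt{8n+1}}{2}\right\rceil,\ 2\left\lceil\tfrac{2n-1-\sqrt{8n-7}}{2}\right\rceil+1\right),\\
\Dpr(n)&=\min\left(2\left\lfloor\tfrac{2n+1-\sqrt{8n+1}}{2}\right\rfloor+2,\ 2\left\lfloor\tfrac{2n+1-\sqrt{8n-7}}{2}\right\rfloor+1\right),\\
\DUFD(n)&=\min\left(2\left\lceil\tfrac{2n+1-\sqrt{8n-23}}{2}\right\rceil,\ 2\left\lceil\tfrac{2n-1-\sqrt{8n-31}}{2}\right\rceil+1\right)\quad (n\geq 4),
\end{align*}
with $\DUFD(2)=3$ and $\DUFD(3)=4$.
Our purpose is to give a simpler proof of their main results. It is organized around the single integer
$$
\delta=\delta(d,n)=d-n+1-\binom m2,
\qquad\text{where}\qquad
m=\max\left(0,\ n-1-\left\lceil \tfrac d2\right\rceil\right).
$$

\begin{mainthm}[{\cite[Theorem 1]{CS}}]\label{ThmCI}
The complete intersection property holds for $\I(d,n)$ exactly when $\delta\geq 0$, that is, when $d\geq \DCI(n)$. For these values, $\I(d,n)$ is radical.
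\end{mainthm}

\begin{mainthm}[{\cite[Theorem 2]{CS}}]\label{ThmPrime}
The ring $\R(d,n)$ is a domain exactly when $\delta\geq 1$, that is, when $d\geq \Dpr(n)$. For these values, it is normal.
\end{mainthm}

\begin{mainthm}\label{ThmUFD}
Unique factorization holds in $\R(d,n)$ exactly when $\delta\geq 2$. In particular, it holds for all $d\geq \DUFD(n)$.
\end{mainthm}

\begin{mainthm}[{\cite[Theorem 7]{CS}}]\label{ThmGenRed}
For any $d$ and $n$, a dense open subscheme of $\X(d,n)$ is smooth, hence reduced.
\end{mainthm}

The second sentence of Theorem \ref{ThmUFD} is \cite[Theorem 3]{CS}.
The exact criterion appears to be new.
It adds the pairs with $\delta=2$ and $n\geq4$, such as $(d,n)=(5,4)$ and $(d,n)=\big(t^2-t+4,\binom{t+1}2+2\big)$ for $t\geq 2$.

All four theorems follow from one statement about the {\bf dependent locus} $\Y(d,n)\subseteq\X(d,n)$, the closed set of frames of rank less than $n$.
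From now on we drop $(d,n)$ from the notation.

\begin{mainthm}\label{ThmDependent}
The following hold for all $d,n$.
\begin{enumerate}
\item The open subscheme $\X\setminus\Y$ is empty or smooth of pure dimension $e$.
\item The dimension of $\Y$ is $e-\delta$.
\item The smooth points of $\X$ that lie on $\Y$ are dense in $\Y$.
\end{enumerate}
\end{mainthm}

The proof in \cite{CS} stratifies $\X$ by two ranks.
It describes the strata through orthogonal Grassmann bundles, maximizes their dimension over a polygon, studies their closure order, and finds smooth points by computing a generic Hilbert function.
Normality and factoriality then require an inspection of the strata of small codimension, with several exceptional pairs $(d,n)$, and factoriality rests on the Samuel--Grothendieck theorem.

The simplification comes from looking only at the components of $\Y$.
At a general point of such a component, either the rank is $n-1$ or the column space contains its orthogonal complement.
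In both cases the dimension of the component is the same monotone function of the rank, so there is no optimization problem to solve.
We need neither the components of the strata nor their closure order, and no pair $(d,n)$ needs a separate geometric argument.
We also avoid the Samuel--Grothendieck theorem, since $\X\setminus\Y$ is built from vector bundles and so has trivial class group.

Several ingredients come from earlier work.
The families of Section \ref{SectionComponents} are charts on the strata of \cite{CS}, and \eqref{EqDimFamily} agrees with the dimension formula of \cite[Theorem 3.5]{CS}.
Moving a redundant column is the device of \cite[Propositions 5.6 and 5.7]{CS}, and combining the Jacobian criterion with Serre's criteria is also the strategy of that paper.
Building a frame one vector at a time goes back to Lov\'asz, Saks and Schrijver \cite{LSS}; an algebraic version is used in \cite[Section 4]{CW}.
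Lemma \ref{LemmaJacobian} is the usual transversality computation for orthogonal representations, cf.\ \cite[Chapter 10]{L}.

A different approach is due to Xie \cite{X}, who uses Fourier sums over finite rings and the Lang--Weil estimates to decide when $\X$ has rational singularities in characteristic $0$.
This gives an independent proof that $\I$ is a prime complete intersection in that range, which omits some cases of Theorem \ref{ThmPrime}, for instance $(d,n)=(9,8)$.
No result of \cite{CS}, \cite{CW} or \cite{X} is used below.

\subsection*{Organization of the paper}
Section \ref{SectionPreliminaries} lists the textbook results that we need and computes tangent spaces.
Theorem \ref{ThmDependent} is proved in Section \ref{SectionComponents}, which treats dimension, and Section \ref{SectionSmoothness}, which treats smoothness.
The other theorems are deduced in Section \ref{SectionProofs}, and Section \ref{SectionOpen} records two questions.

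\section{Preliminaries}\label{SectionPreliminaries}

\subsection{Ground field}
We use an orthogonal basis of $\kk^d$, so that $\langle\bv,\bw\rangle=\sum_i\lambda_iv_iw_i$ with all $\lambda_i\ne0$.
Dimensions and smooth loci are compatible with field extensions, and the surjection $\Y\times_\kk\overline\kk\to\Y$ maps dense sets to dense sets.
Hence it is enough to prove Theorem \ref{ThmDependent} over $\overline\kk$.
Accordingly, in Sections \ref{SubsectionJacobian}, \ref{SectionComponents} and \ref{SectionSmoothness} we take $\kk=\overline\kk$ and all $\lambda_i=1$.
In Section \ref{SectionProofs}, the field and the form are again arbitrary.

\subsection{Standard results}
See \cite[\S\S 13, 17, 23]{M} for (F1) and (F2), \cite[II.6.2, II.6.5]{H} for (F3), and \cite[Propositions 1.8 and 1.9]{F} for (F4).
\begin{enumerate}
\item[(F1)] (Krull) A minimal prime of an ideal with $t$ generators in a Noetherian ring has height at most $t$. Thus every component of $\X$ has dimension at least $e$.
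\item[(F2)] (Serre) A complete intersection is Cohen-Macaulay. A Cohen-Macaulay ring is reduced if it is regular in codimension $0$, and normal if it is regular in codimension at most $1$.
\item[(F3)] A Noetherian normal domain is factorial if and only if its divisor class group is zero. Removing a closed set of codimension at least $2$ does not change the class group.
\item[(F4)] If $T$ is a smooth integral variety and $T'$ is a non-empty open subscheme of a vector bundle over $T$, then the pullback $\Cl(T)\to\Cl(T')$ is surjective.
\end{enumerate}

\subsection{The Jacobian matrix}\label{SubsectionJacobian}
A vector $\bv$ is {\bf isotropic} if $\langle\bv,\bv\rangle=0$.
Let $\U_s$ be the open subscheme of frames of rank $s$ in the scheme of orthogonal $s$-frames.
Thus $\U_0$ is a point and $\U_n=\X\setminus\Y$.
Let $\U_{s,q}\subseteq\U_s$ be the locally closed set where the first $q$ columns are isotropic and the others are not.

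\begin{lemma}\label{LemmaJacobian}
\leavevmode
\begin{enumerate}
\item When non-empty, $\U_s$ and $\U_{s,q}$ are smooth, of pure dimensions $ds-\binom s2$ and $ds-\binom s2-q$.
\item For $A\in\X$ we have $\dim T_A\X=e+\dim\mcM(A)$, where $\mcM(A)$ is the space of symmetric $n\times n$ matrices $M$ with zero diagonal such that $AM=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear combinations of the quadrics $\langle\bx_j,\bx_k\rangle$, $j\leq k$, are the polynomials
$g_M=\frac12\sum_{j,k}M_{j,k}\langle\bx_j,\bx_k\rangle$ with $M$ symmetric.
The value of $\partial g_M/\partial x_{i,j}$ at a matrix $A$ is $(AM)_{i,j}$.
Hence $\mcM(A)$ is the space of linear relations among the differentials at $A$ of the $\binom n2$ generators of $\I$, which gives (2).
The same computation applies to matrices $A$ with $s$ columns. If these are independent, then $AM=0$ forces $M=0$, so all $\binom{s+1}2$ quadrics have independent differentials at $A$. This gives (1).
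\end{proof}

\section{Irreducible components of the dependent locus}\label{SectionComponents}

In this section we compute $\dim\Y$, by describing a frame through a basis chosen among its columns.
Let $B\in\U_{s,q}$, let $W$ be its column space, and let $B'$ consist of the first $q$ columns of $B$.
The Gram matrix of $B$ is diagonal, and exactly its first $q$ diagonal entries vanish. Therefore
\begin{equation}\label{EqRadical}
\text{the columns of $B'$ are a basis of } W\cap W^\perp .
\end{equation}

\begin{definition}
Let $0\leq q\leq s<n$ and $r=n-s$.
A {\bf family} of type $(s,q)$ is a set
$$
\mcF=\big\{\,(B\mid B'C)\ :\ B\in U,\ C\in\Mat(q,r)\,\big\}\subseteq\Mat(d,n),
$$
where $U$ is an irreducible component of $\U_{s,q}$.
The family is {\bf tight} if $r=1$ or $q=d-s$.
\end{definition}

By \eqref{EqRadical}, the members of $\mcF$ are orthogonal frames of rank $s$.
Conversely, given a frame of rank $s<n$, we may permute its columns so that the first $s$ form a matrix $B\in\U_{s,q}$ for some $q$.
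The remaining columns lie in $W$ and are orthogonal to $W$, so they have the form $B'C$.
Thus, up to permutations of the columns, $\Y$ is covered by finitely many families.

A family is the image of the irreducible variety $U\times\Mat(q,r)$ under an injective morphism.
By Lemma \ref{LemmaJacobian} (1) and the identity $\binom n2=\binom s2+sr+\binom r2$, its closure is irreducible of dimension
\begin{equation}\label{EqDimFamily}
ds-\binom s2-q+qr\ =\ e+\binom r2-(d-s)-(r-1)(d-s-q).
\end{equation}
For a tight family the last term vanishes, and we get
\begin{equation}\label{EqDimTight}
\dim\overline\mcF\ =\ e+\binom r2-(d-s)\ =\ e-(d-n+1)+\binom{r-1}2 .
\end{equation}

\begin{prop}\label{PropTight}
Up to a permutation of the columns, each irreducible component $Z$ of $\Y$ is the closure of a tight family.
\end{prop}

\begin{proof}
By the covering above, we may assume that $Z=\overline\mcF$ for a family $\mcF$ of some type $(s,q)$.
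In particular, all frames in $Z$ have rank at most $s$.
Suppose $r\geq2$.
Choose $A\in\mcF$ on no other component of $\Y$, and let $W$ be its column space.
Replace the last column of $A$ by an arbitrary $\bw\in W^\perp$.
The resulting matrices are orthogonal frames of rank at most $s+1<n$.
They form an irreducible subset of $\Y$ containing $A$, so they lie in $Z$ and have rank at most $s$.
This forces $\bw\in W$.
Hence $W^\perp\subseteq W$, and \eqref{EqRadical} gives $q=\dim W^\perp=d-s$.
\end{proof}

\begin{cor}\label{CorDimension}
We have $\dim\Y=e-\delta$.
\end{cor}

\begin{proof}
A tight family has $r=1$ or $d-s=q\leq s$, and in the second case $s\geq\lceil d/2\rceil$.
Either way $0\leq r-1\leq m$, so $\dim\Y\leq e-\delta$ by Proposition \ref{PropTight} and \eqref{EqDimTight}.

For equality we need a tight family with $r-1=m$, that is, with $s=\min(n-1,\lceil d/2\rceil)$.
Write $\bu_i$ for the standard basis vectors.
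List the $\lfloor d/2\rfloor$ isotropic vectors $\bu_{2i-1}+\sqrt{-1}\,\bu_{2i}$, followed by $\bu_d$ if $d$ is odd.
The first $s$ vectors of this list form a point of some $\U_{s,q}$.
Either $r=1$, or the whole list is used and $q=\lfloor d/2\rfloor=d-s$.
So families of this type exist and are tight.
\end{proof}

\section{Smoothness}\label{SectionSmoothness}

To finish the proof of Theorem \ref{ThmDependent}, we write down one smooth point in each tight family.

\begin{prop}\label{PropSmooth}
Every tight family $\mcF$ contains a smooth point of $\X$.
\end{prop}

\begin{proof}
Take $A=(B\mid B'C)\in\mcF$, where $C$ is chosen so that $\min\big(q,\binom r2\big)$ of its rows are distinct vectors of the form $\bu_a+\bu_b$ with $1\leq a<b\leq r$.
Since the columns of $B$ are independent, a vector of $\ker A$ is recovered from its last $r$ coordinates by multiplying by
$$
K=\begin{pmatrix}-C\\0\\ \mathrm{Id}_r\end{pmatrix}\in\Mat(n,r).
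$$
Let $M\in\mcM(A)$. Let $P$ consist of its last $r$ rows, and let $N$ be its bottom right $r\times r$ block.
The columns of $M$ lie in $\ker A$, and the last $r$ of them form $P^\intercal$.
Hence $M=KP$ and $P^\intercal=KN$, so $M=KNK^\intercal$.
The block $N$ is symmetric with zero diagonal, and if the $i$-th row of $C$ is $\bu_a+\bu_b$, then $0=M_{i,i}=2N_{a,b}$.
By Lemma \ref{LemmaJacobian} (2),
$$
\dim T_A\X\ \leq\ e+\max\left(0,\binom r2-q\right).
$$
If $r=1$, this bound is $e$.
If $q=d-s$, it is $\max(e,\dim\overline\mcF)$ by \eqref{EqDimTight}.
In both cases it is at most the local dimension of $\X$ at $A$, by (F1) and because $A\in\overline\mcF\subseteq\X$.
Thus $A$ is a smooth point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmDependent}]
Part (1) is Lemma \ref{LemmaJacobian} (1) with $s=n$, and part (2) is Corollary \ref{CorDimension}.
The smooth locus of $\X$ is open and stable under permutations of the columns.
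It meets every component of $\Y$ by Propositions \ref{PropTight} and \ref{PropSmooth}, which proves (3).
\end{proof}

\section{Proof of the main results}\label{SectionProofs}

We return to an arbitrary field of characteristic not $2$.
The next lemma only serves to translate conditions on $\delta$ into the thresholds of \cite{CS}.

\begin{lemma}\label{LemmaThresholds}
We have $d\geq\DCI(n)$ if and only if $\delta\geq0$, and $d\geq\Dpr(n)$ if and only if $\delta\geq1$.
If $d\geq\DUFD(n)$, then $\delta\geq2$.
\end{lemma}

\begin{proof}
Regard $\delta$ as a function of $d\in\mathbb Z$. It is strictly increasing, since $m\geq0$ is non-increasing.
For $d\geq 2n-1$ we have $\delta\geq n$. For $d\leq 2n-2$, expanding the definition gives
$$
8\delta=\begin{cases}8n+1-(2n+1-d)^2&\text{if $d$ is even,}\\ 8n-7-(2n-d)^2&\text{if $d$ is odd.}\end{cases}
$$
So, for $0\leq k<n$, the condition $\delta\geq k$ is equivalent to
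$$
d\geq 2n+1-\sqrt{8(n-k)+1}\quad(d\text{ even}),\qquad
d\geq 2n-\sqrt{8(n-k)-7}\quad(d\text{ odd}),
$$
and $\delta>0$ is equivalent to the strict inequalities with $k=0$. (All of these hold when $d\geq2n-1$.)
Thus the two entries in the minimum defining $\DCI(n)$ are the least even and the least odd solution of $\delta\geq0$.
The same is true of $\Dpr(n)$ and $\delta>0$, and, for $n\geq4$, of $\DUFD(n)$ and $\delta\geq3$.
Since $\delta(3,2)=\delta(4,3)=2$, the lemma follows by monotonicity.
\end{proof}

Let $\Sing\,\X$ be the closed set where $\X$ is not smooth.
By Theorem \ref{ThmDependent}, it is a nowhere dense subset of $\Y$, and so
\begin{equation}\label{EqSing}
\dim\Sing\,\X\leq e-\delta-1 .
\end{equation}

\subsection{Generically reduced}

\begin{proof}[Proof of Theorem \ref{ThmGenRed}]
The smooth locus contains $\X\setminus\Y$ and a dense subset of $\Y$.
\end{proof}

\subsection{Complete intersection}

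\begin{proof}[Proof of Theorem \ref{ThmCI}]
The $\binom n2$ quadrics generating $\I$ are linearly independent, so they are minimal generators.
Hence $\I$ is a complete intersection exactly when $\dim\X=e$.
By Theorem \ref{ThmDependent} and (F1) we have $\dim\X=\max(e,e-\delta)$, so this means $\delta\geq0$.
In that case $\R$ is reduced, by Theorem \ref{ThmGenRed} and (F2).
\end{proof}

\begin{remark}
It is also shown in \cite[Section 7]{CS} that if $d\geq2$ and $\delta<0$, then $\X$ is not equidimensional, and hence not Cohen-Macaulay.
To recover this, consider the non-empty open set of frames of rank $\min(d,n)$.
If $d\geq n$, it has dimension $e<e-\delta$.
If $d<n$, it is covered over $\overline\kk$ by permuted tight families of type $(d,0)$, which have $r-1=n-d-1<m$.
By \eqref{EqDimTight}, its dimension is again less than $e-\delta$, unless $n-d-1=0$ and $m=1$; but then $\delta=0$.
\end{remark}

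\subsection{Domain}
Grade $\R$ by $\NN^n$, using the degree in each column.
Every generator of $\I$ involves two columns, so the part of $\R$ with degrees on the $j$-th axis is the polynomial ring $\kk[\bx_j]$.
In particular, $f_j=\langle\bx_j,\bx_j\rangle$ is non-zero in $\R$.
Let $J\subseteq\R$ be the ideal of $n\times n$ minors of $(x_{i,j})$, with $J=0$ if $d<n$. Its zero set is $\Y$.
The Gram matrix of $\bx_1,\ldots,\bx_n$ is diagonal over $\R$, so the Cauchy--Binet formula gives
\begin{equation}\label{EqCauchyBinet}
f_1\cdots f_n=\det\big(\langle\bx_j,\bx_k\rangle\big)\in J^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{ThmPrime}]
Suppose $\delta\geq1$.
Then $\R$ is a complete intersection of dimension $e$, and it is normal by \eqref{EqSing} and (F2).
It is therefore a finite product of normal domains.
There is only one factor, because $\R$ is $\NN$-graded with degree zero part $\kk$, and so has no non-trivial idempotents.

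Conversely, suppose $\R$ is a domain.
Then $J\neq0$ by \eqref{EqCauchyBinet}, so $\Y$ is a proper closed subset of the integral scheme $\X$.
Hence $e-\delta=\dim\Y<\dim(\X\setminus\Y)=e$.
\end{proof}

\subsection{Unique factorization domain}

\begin{proof}[Proof of Theorem \ref{ThmUFD}]
Suppose $\delta\geq2$.
Then $\R$ is a normal domain and $\Y$ has codimension at least $2$, so $\Cl(\X)=\Cl(\U_n)$ by (F3).
The schemes $\U_s$ are defined over $\kk$, and they are non-empty for $s\leq n$.
Over $\U_s$, orthogonality to the $s$ columns is a linear system of constant rank $s$.
Its solutions form a vector bundle, and $\U_{s+1}$ is an open subscheme of this bundle.
Starting from the point $\U_0$, we obtain $\Cl(\U_n)=0$ by (F4).
Hence $\R$ is factorial by (F3).

Conversely, suppose $\R$ is factorial. Then $\delta\geq1$ by Theorem \ref{ThmPrime}, so $d\geq n\geq2$.
In an $\NN^n$-graded domain, factors of non-zero homogeneous elements are homogeneous, so every factorization of $f_j$ takes place in $\kk[\bx_j]$.
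Thus the $f_j$ are pairwise coprime. Each is squarefree, being a quadratic form of rank $d\geq 2$.
If $\delta=1$, then $J$ has height one, so $J\subseteq(g)$ for a prime element $g$.
By \eqref{EqCauchyBinet}, $g^2$ divides the squarefree element $f_1\cdots f_n$, a contradiction.
\end{proof}

\subsection{Applications to Lov\'asz-Saks-Schrijver ideals}
For a simple graph $\mcG$ on $\{1,\ldots,n\}$, let $\LSS(d,\mcG)\subseteq S$ be generated by the quadrics $\langle\bx_j,\bx_k\rangle$ indexed by its edges.
The same arguments recover \cite[Corollary 5]{CS}, with the improved range for factoriality.

\begin{cor}
The ring $S/\LSS(d,\mcG)$ is a reduced complete intersection if $\delta\geq0$, a normal domain if $\delta\geq1$, and factorial if $\delta\geq2$.
\end{cor}

\begin{proof}
Let $\X'$ be its spectrum, $\Y'\subseteq\X'$ the locus of rank less than $n$, and $t$ the number of non-edges of $\mcG$.
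Assume $\delta\geq0$.
The equations of $\X'$ are part of the homogeneous regular sequence defining $\X$, so $\X'$ is a complete intersection of dimension $e+t$.
We have $\Y'\cap\X=\Y$, and $(\Sing\,\X')\cap\X\subseteq\Sing\,\X$ by the Jacobian criterion.
Cutting a cone by $t$ quadratic forms lowers its dimension by at most $t$.
Hence the cones $\Y'$ and $\Sing\,\X'$ have codimension at least $\delta$ and $\delta+1$ in $\X'$.
The first two claims follow from (F2) as before.
Finally, $\X'\setminus\Y'$ is again obtained, one column at a time, by passing to open subschemes of vector bundles, so (F3) and (F4) give the third.
\end{proof}

\section{Open problems}\label{SectionOpen}

The argument leaves two questions unanswered.
When $\delta=1$ we still have $\Cl(\X\setminus\Y)=0$, so the non-zero group $\Cl(\X)$ is generated by the components of $\Y$ of dimension $e-1$.

\begin{que}
What is the divisor class group of $\R(d,n)$ when $\delta=1$?
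\end{que}

When $\delta<0$, dimension counts give no information on embedded primes.
By Theorem \ref{ThmGenRed}, these are the only possible obstruction to the conjecture that $\I(d,n)$ is always radical \cite[Conjecture 9.6]{CW}.

\begin{que}
Can $\R(d,n)$ have an embedded prime when $\delta<0$?
\end{que}

\end{document}
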